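\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\partial}
\newcommand{\spin}{\mathsf{spin}}
\newcommand{\acyl}{\alpha_{\mathrm{cyl}}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}

\title[Psc fillings and spin pseudomanifolds]{Fillings and positive scalar
curvature\\ on simply connected spin pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_\Sigma$ be a spin pseudomanifold of depth one, with resolution
$M$, singular locus $\beta M$, and link a homogeneous space $L=G/K$ of a
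compact semisimple Lie group. Botvinnik, Piazza and Rosenberg proved that,
in the simply connected case and under either of two bounding conditions,
$M_\Sigma$ has a well-adapted wedge metric of positive scalar curvature
exactly when two $\alpha$-classes vanish. We give a short proof that takes
place on smooth manifolds. Each bounding condition provides a filling of
$\p M$ with positive scalar curvature. Stolz's theorem, applied to the
union of $M$ and this filling, then lets us pass from the filling to $M$
by ordinary surgeries in the interior. Neither bordism of singular spaces
nor analysis on them is needed.
\end{abstract}

\keywords{positive scalar curvature, pseudomanifold, singularity, filling,
surgery, index}
\subjclass[2020]{Primary 53C21; Secondary 53C27, 57R65, 58J22}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper belongs to the study of positive scalar curvature (psc) on
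manifolds with fibered singularities, which goes back to \cite{Bot} and
\cite{BR}. For simply connected spin pseudomanifolds with a homogeneous
link, Botvinnik, Piazza and Rosenberg \cite{BPR} found an analogue of
Stolz's theorem on closed manifolds. Our purpose is to give a short proof
of their result.

The spaces in question are as follows. Fix a compact connected semisimple
Lie group $G$ and a homogeneous space $L=G/K$ of dimension $\ell\ge 2$,
with a $G$-invariant metric $g_L$ of scalar curvature
$\kappa_\ell=\ell(\ell-1)$. Let $P\to\beta M$ be a principal $G$-bundle
over a closed spin manifold, and let $M$ be a compact spin $n$-manifold
with $\p M=P\times_G L$. Writing $c(L)$ for the cone on $L$, we put
\[
M_\Sigma=M\cup_{\p M}-N,\qquad N=P\times_G c(L),
\]
and call $M_\Sigma$ a \emph{spin pseudomanifold with $(L,G)$-fibered
singularities}. The cone points form the singular locus, a copy of
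$\beta M$.

A \emph{well-adapted} metric on $M_\Sigma$ is one that is assembled, on
$N$, from a metric on $\beta M$, a connection on $P$, and the cone metric
$dr^2+r^2g_L$, the latter being bent into a cylinder near $\p M$. The
precise form is given in Definition \ref{def:adapted}. There are two
index invariants. One is the usual $\alpha(\beta M)\in KO_{n-\ell-1}$.
The other, $\acyl(M)\in KO_n$, is the index of the Dirac operator on $M$
with a cylindrical end, where $\p M$ is given psc by shrinking the fibers
$L$. The two theorems below are \cite[Theorems 1.1 and 1.2]{BPR}.

\begin{theorem}[Obstruction Theorem]
\label{thm:obstruction}
If a spin pseudomanifold $M_\Sigma$ with $(L,G)$-fibered singularities
has a well-adapted psc-metric, then $\alpha(\beta M)=0$ and
$\acyl(M)=0$.
\end{theorem}

As in \cite{BPR}, we call $(L,g_L)$ a \emph{spin psc-$G$-boundary} if $L$
is the equivariant boundary of a compact spin $G$-manifold $Z$ carrying a
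psc-metric $g_Z$ that is a product near $\p Z$ and restricts to $g_L$.

\begin{theorem}[Existence Theorem]
\label{thm:existence}
Let $M_\Sigma$ be a spin pseudomanifold with $(L,G)$-fibered
singularities, of dimension $n\ge\ell+6$, for which $M$, $\beta M$, $L$
and $G$ are simply connected. Suppose that
\begin{enumerate}
\item[{\rm (i)}] $(L,g_L)$ is a spin psc-$G$-boundary, or
\item[{\rm (ii)}] the classifying map $\beta M\to BG$ of $P$ represents
zero in $\Omega^\spin_{n-\ell-1}(BG)$.
\end{enumerate}
Then $M_\Sigma$ has a well-adapted psc-metric if and only if
$\alpha(\beta M)=0$ and $\acyl(M)=0$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The metric $g_Z$ in (i) is meant to be $G$-invariant. This is used
in \cite{BPR} and stated in the sequel \cite{BPR2}, but it is not written
into the definition in \cite{BPR}. We cover both readings: Section
\ref{sec:Gboundary} shows that one need not assume any metric on $Z$ at
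all. That section is not needed when $g_Z$ is invariant.
\item Like \cite{BPR}, we quote Stolz's theorem for closed manifolds. This
is to be expected, since one recovers it from Theorem
\ref{thm:existence} by taking $L=G=\mathrm{SU}(2)$ and
$M=\beta M\times D^4$.
\end{enumerate}
\end{remark}

The proof in \cite{BPR} introduces bordism groups of
$(L,G)$-pseudomanifolds and places them in an exact triangle. It then
shows that $\acyl$ is a homomorphism on these groups, and proves surgery
and bordism theorems that move a metric across a singular bordism, one
stratum at a time. The obstruction is also related there to the index
theory of wedge Dirac operators. Nontrivial fundamental groups are
treated in \cite{BPR2}, and the singular bordism groups are studied
further in \cite{Pug}.

The point of the present proof is that nothing has to be moved across the
singular stratum. We put a psc-metric on $N$ at the outset and never change
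it, so it only remains to extend the induced metric on $\p M$ over $M$.
Under either (i) or (ii), that metric visibly extends over \emph{some}
spin manifold $F$. The closed manifold $M\cup -F$ has $\alpha$-invariant
$\acyl(M)=0$, so it is bordant to a psc manifold $X'$. The same bordism,
read relative to $\p M$, leads from $F\sqcup X'$ to $M$, and the
Gromov--Lawson construction finishes the argument. Thus one ordinary spin
bordism replaces the exact triangle, the bordism invariance of $\acyl$,
and the singular surgery and bordism theorems. We use no result of
\cite{BPR}.

The ingredients have earlier sources. The two fillings $F$ are the
manifolds called $M'$ in the proofs of \cite[Theorems 6.3 and 6.4]{BPR},
and a union of the form $M\cup -F$ occurs in the proof of
\cite[Proposition 4.4]{BPR}. The extension step, Theorem
\ref{thm:filling}, is a relative version of the bordism argument of
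Gromov and Lawson \cite{GL80}. It can also be deduced from the theory of
the obstruction groups $R_n$ of Hajduk \cite{Haj} and Stolz
\cite{StolzR}; we prove it directly. Frenck \cite{Fre} uses a similar
bordism relative to the boundary in his work on the doubling conjecture.

Section \ref{sec:metrics} contains the curvature formulas, and Theorem
\ref{thm:obstruction} is proved in Section \ref{sec:obstructions}. The
extension step occupies Section \ref{sec:surgery}, and Theorem
\ref{thm:existence} is proved in Section \ref{sec:existence}.

\section{Metrics near the singular stratum}
\label{sec:metrics}

\subsection{Connection metrics}
Let $P\to B$ be a principal $G$-bundle with connection $\omega$, let $g_B$
be a metric on $B$, and let $(V,g_V)$ be a Riemannian manifold on which $G$
acts by isometries. We write $g_B\oplus_\omega g_V$ for the
\emph{connection metric} on $P\times_G V$. It equals $g_V$ on the fibers
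and the lift of $g_B$ on the horizontal spaces, and these are orthogonal.
If $g_V$ is a product near $\p V$, or if $g_B$ and $\omega$ are products
near $\p B$, then the connection metric is a product near the
corresponding boundary.

The projection to $B$ is a Riemannian submersion with totally geodesic
fibers. By O'Neill's formula \cite[9.59 and 9.70]{Besse}, the scalar
curvature of $g_B\oplus_\omega t^2g_V$ is
\begin{equation}
\label{eq:oneill}
\kappa=\kappa_B+t^{-2}\kappa_V-t^2|A|^2,\qquad
|A|^2=\tfrac14\sum_{i,j}\bigl|\Omega(e_i,e_j)^*\bigr|_{g_V}^2 .
\end{equation}
Here $\{e_i\}$ is a horizontal orthonormal frame, $\Omega$ is the curvature
of $\omega$, and $\xi^*$ is the vector field on $V$ generated by an element
$\xi$ of the Lie algebra $\fg$ of $G$. If $B$ is compact and each $\xi^*$
has bounded length, then $|A|^2$ is bounded, and we obtain:

\begin{lemma}
\label{lem:shrink}
Suppose $B$ is compact and each $\xi^*$ has bounded length on $V$. Then
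$g_B\oplus_\omega t^2g_V$ has psc for all small $t>0$ in each of the
following cases:
\begin{enumerate}
\item[{\rm (a)}] $\kappa_B>0$ and $\kappa_V\ge0$;
\item[{\rm (b)}] $(V,g_V)=(L,g_L)$.
\end{enumerate}
\end{lemma}

\subsection{Well-adapted metrics}
By a \emph{profile} we mean a smooth function
$f\colon(0,a]\to(0,\infty)$ that equals $r$ near $0$ and is constant near
$a$. It defines an invariant metric $g_f=dr^2+f(r)^2g_L$ on
$(0,a]\times L$, the cone without its vertex. The fields $\xi^*$ have
bounded length for $g_f$, because $f$ is bounded. Since $g_L$ has scalar
curvature $\ell(\ell-1)$, the formula for a warped product gives
\begin{equation}
\label{eq:cone}
\kappa_{g_f}=\ell(\ell-1)\,\frac{1-(f')^2}{f^2}-2\ell\,\frac{f''}{f}.
\end{equation}
This vanishes near $r=0$. If $f$ is concave, then $0\le f'\le1$, and so
$\kappa_{g_f}\ge0$ everywhere. Note also that $t^2g_f$ is the metric
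defined by the profile $r\mapsto tf(r/t)$.

\begin{definition}
\label{def:adapted}
A metric on $M_\Sigma\smallsetminus\beta M$ is \emph{well-adapted} if, for
some metric $g_{\beta M}$, connection $\omega$ and profile $f$, it equals
$g_{\beta M}\oplus_\omega g_f$ on $N\smallsetminus\beta M$, and on $M$ it
is a product near the boundary, with boundary metric
$g_{\beta M}\oplus_\omega f(a)^2g_L$.
\end{definition}

This is \cite[Definition 3.3]{BPR}, with the transition collar counted as
part of $N$. There the profile has a particular shape: it equals $r$ up to
$R+\varepsilon/4$ and equals $R+\varepsilon/2$ from $R+3\varepsilon/4$ to
$a=R+\varepsilon$. This shape can be realized by a concave function and is
preserved by rescaling, so our proofs apply whether or not it is imposed.

\section{$KO$-obstructions}
\label{sec:obstructions}

\subsection{Cylindrical classes}
Let $M$ be a compact spin $n$-manifold and $h$ a psc-metric on $\p M$.
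Extend $h$ to a metric on $M$ that is a product near the boundary, and
attach the cylinder $\p M\times[0,\infty)$. The $C\ell_n$-linear Dirac
operator of the resulting complete manifold is Fredholm, and we denote its
index by $\alpha(M,h)\in KO_n$. We need three standard facts; see
\cite{GL83}, \cite[\S III.10]{LM} and, for the third, the relative index
theorem of \cite{Bunke}.
\begin{enumerate}
\item[(I1)] The class $\alpha(M,h)$ is independent of the extension of $h$,
and is constant along paths of psc-metrics $h$ (homotopy invariance).
\item[(I2)] It vanishes if the extension has psc (the Lichnerowicz
formula).
\item[(I3)] If $F$ is another compact spin manifold with the same spin
boundary, then
\[
\alpha(M\cup_{\p M}-F)=\alpha(M,h)-\alpha(F,h).
\]
\end{enumerate}

Now let $\p M=P\times_G L$. We define
\[
\acyl(M)=\alpha(M,h)\quad\text{for any psc-metric of the form }
h=g_{\beta M}\oplus_\omega t^2g_L .
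\]
Such metrics exist by Lemma \ref{lem:shrink}(b). By (I1) the choice does
not matter, since any two are joined by a path of psc-metrics. Indeed, by
\eqref{eq:oneill}, decreasing $t$ increases the scalar curvature, and one
small value of $t$ gives psc along the whole line segment between two
pairs $(g_{\beta M},\omega)$.

\subsection{Proof of the Obstruction Theorem}
Suppose $M_\Sigma$ has a well-adapted psc-metric. Its restriction to $M$
has psc and is a product near the boundary, so $\acyl(M)=0$ by (I2). Near
the singular locus, \eqref{eq:oneill} and \eqref{eq:cone} give
$0<\kappa=\kappa_{\beta M}-|A|^2$. Hence $g_{\beta M}$ has psc, and
$\alpha(\beta M)=0$ by the Lichnerowicz formula. \qed

\section{Surgery away from the boundary}
\label{sec:surgery}

\subsection{Classical results}
We use the following three theorems.
\begin{enumerate}
\item[(S1)] (Stolz \cite[Theorem A]{Stolz}.) A closed simply connected
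spin manifold of dimension at least $5$ with vanishing $\alpha$-invariant
has a psc-metric.
\item[(S2)] (Gromov--Lawson \cite{GL80}; see also \cite{SY}, and
\cite{EF} for a detailed account.) The result of a surgery of codimension
at least $3$ in the interior of a psc manifold has a psc-metric, which
agrees with the original one outside a small neighborhood of the surgery
sphere.
\item[(S3)] (Handle trading: Smale \cite{Smale}, Wall
\cite[Theorem 3]{Wall}.) Let $W$ be a compact connected manifold of
dimension at least $6$, with
$\p W=M_0\cup(\p M_0\times[0,1])\cup M_1$. If the pair $(W,M_0)$ is
$2$-connected, then $W$ is obtained from $M_0\times[0,1]$ by attaching
handles of index at least $3$, away from $\p M_0\times[0,1]$.
\end{enumerate}

\subsection{Filling theorem}
Let $h$ be a psc-metric on a closed spin manifold $E$. A \emph{psc filling}
of $(E,h)$ is a compact spin manifold with spin boundary $E$, together with
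a psc-metric that is a product near the boundary and restricts to $h$.

\begin{theorem}[Filling Theorem]
\label{thm:filling}
Let $M$ be a compact simply connected spin manifold of dimension $n\ge5$,
and let $h$ be a psc-metric on $\p M$ with $\alpha(M,h)=0$. If $(\p M,h)$
has a psc filling $F$, then $h$ extends to a psc-metric on $M$ that is a
product near the boundary.
\end{theorem}

\begin{proof}
Consider the closed spin manifold
\[
X=M\cup(\p M\times[0,1])\cup-F .
\]
By (I3) and (I2), $\alpha(X)=\alpha(M,h)-\alpha(F,h)=0$. Surgeries on
$0$-spheres and circles give a spin bordism $W$ from $X$ to a simply
connected manifold $X'$. Then $\alpha(X')=\alpha(X)=0$, so $X'$ has a
psc-metric by (S1).

By spin surgeries in its interior we may make $W$ simply connected. Then
$\pi_2(W)$ is finitely generated. Since $W$ is spin and $\dim W\ge6$, the
generators are represented by embedded spheres with trivial normal bundle,
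and further surgeries kill them. Now $W$ is $2$-connected and $M$ is simply
connected, so the pair $(W,M)$ is $2$-connected.

Regroup the boundary of $W$ as
\[
\p W=M\cup(\p M\times[0,1])\cup-(F\sqcup X').
\]
By (S3), $W$ is built on $M\times[0,1]$ from handles of index $k\ge3$. Seen
from the other end, a handle of index $k$ performs a surgery of
codimension $k$ (for $k=n+1$ it just adds a sphere, which we take to be
round). So $M$ is obtained from the psc manifold $F\sqcup X'$ by interior
surgeries of codimension at least $3$. By (S2) we get a psc-metric on $M$
that agrees near the boundary with the metric of $F$.
\end{proof}

\section{Proof of the Existence Theorem}
\label{sec:existence}

Necessity is Theorem \ref{thm:obstruction}, so assume that
$\alpha(\beta M)=0$ and $\acyl(M)=0$.

\subsection{The metric on the tubular neighborhood}
Since $\beta M$ is simply connected of dimension $n-\ell-1\ge5$, it has a
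psc-metric $g_{\beta M}$ by (S1). Choose a connection $\omega$ on $P$ and a
concave profile $f$ with $f(a)=1$. By \eqref{eq:cone} and Lemma
\ref{lem:shrink}(a), the metric
\begin{equation}
\label{eq:N}
g_{\beta M}\oplus_\omega t^2g_f\quad\text{on }N\smallsetminus\beta M
\end{equation}
has psc for all small $t$. It has the form required in Definition
\ref{def:adapted}, and near $\p M$ it is a product, with boundary metric
\[
h_t=g_{\beta M}\oplus_\omega t^2g_L .
\]
We claim that $(\p M,h_t)$ has a psc filling $F$ for all small $t$.

\subsection{Filling when $L$ is a spin psc-$G$-boundary}
In case (i) we fill in the fiber. Let $g_Z$ be an invariant metric on $Z$
with $\kappa_Z\ge0$ that is a product near the boundary and restricts to
$g_L$. (If the metric provided by (i) is not invariant, replace it by the
one from Proposition \ref{prop:Z} below.) Take
\[
F=P\times_G Z,\quad\text{with the metric }g_{\beta M}\oplus_\omega t^2g_Z .
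\]
This has psc for small $t$ by Lemma \ref{lem:shrink}(a).

\subsection{Filling when the map to $BG$ is null-bordant}
In case (ii) we fill in the base. There are a compact spin manifold $Y$
with $\p Y=\beta M$ and a principal $G$-bundle $P'\to Y$ extending $P$.
Extend $g_{\beta M}$ and $\omega$ to any metric $g_Y$ and connection
$\omega'$ that are products near the boundary. Take
\[
F=P'\times_G L,\quad\text{with the metric }g_Y\oplus_{\omega'}t^2g_L .
\]
This has psc for small $t$ by Lemma \ref{lem:shrink}(b).

\subsection{End of the proof}
In both cases the metric on $F$ is a product near $\p F=\p M$ and restricts
to $h_t$. Moreover, $F$ is a bundle with spin base and spin fiber. (The
link $L$ is spin because it has trivial normal bundle in $\p M$.) As $G$ is
simply connected, its action lifts to the spin structure of the fiber.
Hence the vertical tangent bundle is spin, and so is $F$. Since $L$ and
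$\beta M$ are simply connected, so is $\p M$, and a spin structure on
$\p M$ is determined by its orientation. After reversing the orientation of
$F$ if necessary, we therefore have $\p F=\p M$ as spin manifolds. This
proves the claim.

Fix $t$ so small that both \eqref{eq:N} and the metric on $F$ have psc.
Since $\alpha(M,h_t)=\acyl(M)=0$, Theorem \ref{thm:filling} extends $h_t$
to a psc-metric on $M$ that is a product near the boundary. Together with
\eqref{eq:N}, this is a well-adapted psc-metric on $M_\Sigma$. \qed

\section{Invariant metrics on a $G$-boundary}
\label{sec:Gboundary}

This section is a supplement, showing that the metric in condition (i) can
be dispensed with. As in Theorem \ref{thm:existence}, $L$ is simply
connected.

\begin{proposition}
\label{prop:Z}
Let $Z$ be a compact $G$-manifold with $\p Z=L$, and discard its closed
components. Then $Z$ has an invariant metric with $\kappa_Z\ge0$ that is a
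product near the boundary and restricts to $g_L$.
\end{proposition}

Fix a bi-invariant metric $Q$ on $G$. It induces the \emph{normal} metric
on $L$, which has nonnegative sectional curvature. Any invariant metric on
$L$ with nonnegative sectional curvature has psc: its scalar curvature is
constant, and a closed simply connected manifold of positive dimension is
not flat.

The path in the next lemma is Cheeger's deformation \cite{Che}. Its use for
connecting homogeneous metrics of nonnegative sectional curvature is
described in \cite{Zil}. For Aloff--Wallach spaces, a connectedness
statement for homogeneous psc-metrics appears in \cite[Lemma 4.2]{Ale}.

\begin{lemma}
\label{lem:connected}
Every invariant psc-metric $g$ on $L$ is joined to the normal metric by a
smooth path of invariant psc-metrics.
\end{lemma}

\begin{proof}
Let $\fp\subset\fg$ be the $Q$-orthogonal complement of the Lie algebra of
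$K$. Choose a $Q$-orthonormal basis $\{e_i\}$ of $\fp$ that diagonalizes
$g$, and write $g(e_i,e_i)=1/y_i$. By \cite[7.39]{Besse},
\[
\kappa_g=\frac12\sum_i b_iy_i-\frac14\sum_{i,j,k}c_{ijk}^2\,
\frac{y_iy_j}{y_k},
\]
where $-b_i$ is the value of the Killing form on $(e_i,e_i)$, and
$c_{ijk}=Q([e_i,e_j],e_k)$ is totally antisymmetric. Replacing each $y_i$
by $z_i=y_i+s$, for $s\ge0$, defines an invariant metric $g_s$. We have
\[
\frac{d}{ds}\,\frac{z_iz_j}{z_k}=1-\frac{(z_k-z_i)(z_k-z_j)}{z_k^2},
\]
and therefore, with $\kappa_Q>0$ the scalar curvature of the normal metric,
\[
\frac{d}{ds}\,\kappa_{g_s}=\kappa_Q+\frac14\sum_{i,j,k}c_{ijk}^2\,
\frac{(z_k-z_i)(z_k-z_j)}{z_k^2}.
\]
Symmetrizing in $i,j,k$ shows that the sum is nonnegative, by Schur's
inequality: for $0<x\le y\le z$,
\[
\frac{(y-x)(z-x)}{x^2}-\frac{(y-x)(z-y)}{y^2}+\frac{(z-x)(z-y)}{z^2}\ge0,
\]
because the first term dominates the second. So every $g_s$ has psc. With
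$u=s/(1+s)$, the metric $(1+s)g_s$ has parameters $(1-u)y_i+u$. These
define a smooth path on $0\le u\le1$ that ends at the normal metric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
The double of $Z$ is a closed connected $G$-manifold of cohomogeneity one,
separated by the principal orbit $L$. Its orbit space is therefore an
interval. By Mostert's structure theorem \cite{Mos}, each half is a linear
disk bundle: $Z\cong G\times_H D$, for a closed subgroup $H$ acting
orthogonally on a disk $D$.

Give $D$ a rotationally symmetric metric of nonnegative sectional curvature
that is a product near $\p D$, and give $G$ the metric $Q$. The quotient
metric on $(G\times D)/H$ is $G$-invariant and is a product near the
boundary. It has nonnegative sectional curvature, since Riemannian
submersions do not decrease sectional curvature. Its boundary metric $g'$
is thus invariant with nonnegative sectional curvature, and so has psc.

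By Lemma \ref{lem:connected}, a smooth path $\gamma(u)$, $0\le u\le1$, of
invariant psc-metrics leads from $g'$ to $g_L$; we take it to be constant
near its ends. For large $T$ the invariant metric $dr^2+\gamma(r/T)$ on
$[0,T]\times L$ has psc \cite[Lemma 3]{GL80}. Attaching this collar to $Z$
gives the required metric.
\end{proof}

\begin{corollary}
In Theorem \ref{thm:existence}, condition {\rm (i)} may be replaced by the
condition that $L$ is the equivariant boundary of a compact spin
$G$-manifold.
\end{corollary}

\end{document}
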